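\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newtheorem{prob}{Problem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{The greatest angle in a point set and sphere packings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $N_d(\theta)$ be the largest size of a set in $\R^d$ in which all angles are smaller than $\pi-\theta$. In 1983 P. Erd\H os and Z. F\"uredi bounded $\log_2N_d(\theta)$ from below by a packing number and from above by a covering number of the space of lines. The ratio of these two bounds is exponential in $d$.

We show that the packing number is the correct one. This identifies the doubly exponential growth rate of $N_d(\theta)$ with the growth rate of line packings for all but countably many $\theta$. We also prove that the angle guaranteed in any set of $n$ points in $\R^d$ is $\pi-(\gamma_d+o(1))(\log_2n)^{-1/(d-1)}$ for some constant $\gamma_d$, and that $\gamma_d=(2+o(1))\Delta_{d-1}^{1/(d-1)}$ as $d\to\infty$, where $\Delta_{d-1}$ is the density of the densest sphere packing in $\R^{d-1}$.
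\end{abstract}

\section{Introduction}
Denote by $\alpha_d(n)$ the largest $\alpha$ such that among any $n$ points in $\R^d$ there are three that form an angle at least $\alpha$. It is often more convenient to work with the inverse function. For $0<\theta<\pi/2$ we call a set \textit{$\theta$-bent} if all angles formed by its points are smaller than $\pi-\theta$, and we denote by $N_d(\theta)$ the largest size of a $\theta$-bent set in $\R^d$. Thus, $N_d(\theta)\ge n$ iff $\alpha_d(n)<\pi-\theta$.

The problem of finding $\alpha_2(n)$ goes back to L. Blumenthal \cite{B}. By the results of G. Szekeres \cite{Sz} and of P. Erd\H os and G. Szekeres \cite{ES}, we have $\alpha_2(2^k)=\pi-\pi/k$ for $k\ge 3$, and B. Sendov \cite{Se} found the remaining values. In higher dimensions, L. Danzer and B. Gr\"unbaum \cite{DG} proved that $2^d+1$ points always determine an obtuse angle. The general case was studied by P. Erd\H os and Z. F\"uredi \cite{EF}.

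To state their result we need two functions. Let $M_d(\theta)$ be the largest number of lines through the origin of $\R^d$ with pairwise angles greater than $\theta$. Let $C_d(\theta)$ be the smallest number of such lines, with no restriction on their angles, for which every line makes an angle at most $\theta/2$ with one of them. The proof in \cite{EF} gives the following (see also \cite{KZ,LM}).

\begin{thm}[\cite{EF}]\label{thef} We have $M_d(\theta)\le\log_2N_d(\theta)\le C_d(\theta)$.
\end{thm}

It follows that $\pi-\alpha_d(n)$ has order $(\log_2n)^{-1/(d-1)}$ for fixed $d$. A. Kupavskii and D. Zakharov \cite{KZ} observed that it also follows that $N_d(\theta)$ is doubly exponential in $d$ for every fixed $\theta$. T. Lim and R. McCann \cite{LM} asked for estimates of $N_d(\theta)$ in the whole range of angles and gave an upper bound for sets whose angles are smaller than $\arccos(-1/d)$. As far as we know, neither side of Theorem \ref{thef} has been improved for fixed $\theta$ and large $d$.

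In the plane the two sides almost coincide, because arcs tile the circle. In high dimensions they are exponentially far apart, and it was not known which of them, if any, is close to the truth. Our first result answers this question.

\begin{thm}\label{thmain} For any $d\ge2$, $0<\theta<\pi/2$ and $0<\eta<1$ we have
\begin{equation}\label{e1}\log_2N_d(\theta)\le 3d\,\lceil\log_2(2/\eta)\rceil\, M_d\bigl((1-\eta)\theta\bigr).\end{equation}
If $\theta<\pi/3$, then the factor in front may be made independent of the dimension:
\begin{equation}\label{e2}\log_2N_d(\theta)\le \frac{160\ln(4/\eta)}{(\pi/3-\theta)^2}\, M_d\bigl((1-\eta)\theta\bigr).\end{equation}
\end{thm}

Put $R(\theta)=\limsup_{d\to\infty}\frac1d\ln M_d(\theta)$ and $R'(\theta)=\limsup_{d\to\infty}\frac1d\ln\ln N_d(\theta)$. Theorem \ref{thef} and (\ref{e1}) give $R(\theta)\le R'(\theta)\le R((1-\eta)\theta)$ for every $\eta$. The function $R$ is monotone, and it is bounded from above by the Kabatiansky--Levenshtein exponent for spherical codes \cite{KL}, which is continuous in $\theta$. We obtain

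\begin{cor}\label{cor1} We have $R'(\theta)=R(\theta)$ for all but countably many $\theta$, and the same holds for the lower limits. For every $\theta$, with $s=\sin\theta$,
$$R'(\theta)\le\frac{1+s}{2s}\ln\frac{1+s}{2s}-\frac{1-s}{2s}\ln\frac{1-s}{2s}.$$
\end{cor}

For comparison, the upper bound in Theorem \ref{thef} gives $R'(\theta)\le-\ln\sin(\theta/2)$. This is at least $\frac12\ln2$ for all $\theta$, while the bound in Corollary \ref{cor1} tends to $0$ as $\theta\to\pi/2$.

Next we fix the dimension and let $\theta$ tend to $0$. Put $m=d-1$. Let $\omega_m$ be the volume of the unit ball in $\R^m$, let $\Delta_m$ be the largest density of a sphere packing in $\R^m$, and let $V=d\omega_d/2$ be the volume of the space of lines through the origin of $\R^d$. We have $M_d(\theta)\sim\mu_d\theta^{-m}$, where
$$\mu_d=2^m\Delta_mV/\omega_m.$$
A radial Schwartz function $f$ on $\R^m$ is \textit{admissible} if $f(0)=1$, $f(u)\le0$ for $\|u\|\ge1$, $\hat f\ge0$ and $\hat f(0)>0$. H. Cohn and N. Elkies \cite{CE} proved that $\Delta_m\le\Delta^*_m$, where $\Delta_m^*$ is the infimum of $2^{-m}\omega_m/\hat f(0)$ over admissible $f$. Equality holds for $m=8$ \cite{V} and for $m=24$ \cite{CKMRV}.

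\begin{thm}\label{thlim} For any $d\ge2$ the limit $\lambda_d=\lim_{\theta\to0}\theta^{d-1}\log_2N_d(\theta)$ exists, and
\begin{equation}\label{e3}\mu_d\le\lambda_d\le e(1+\ln d)\,\mu_d.\end{equation}
For $d\ge9$ we also have
\begin{equation}\label{e4}\lambda_d\le3.5\,\mu_d\,\Delta^*_{d-1}/\Delta_{d-1}.\end{equation}
In particular, $\mu_d\le\lambda_d\le3.5\mu_d$ for $d=9$ and $d=25$.
\end{thm}

A comparison of volumes shows that the upper bound in Theorem \ref{thef} cannot give anything better than $\mu_d/\Delta_{d-1}$. This exceeds $\mu_d$ by an exponential factor, and for $d=25$ it is more than $500\mu_d$. Inverting Theorem \ref{thlim} and using $V/\omega_m=\Theta(\sqrt d)$, we get

\begin{cor}\label{cor2} For fixed $d$ and $n\to\infty$ we have
$$\alpha_d(n)=\pi-\frac{\gamma_d+o(1)}{(\log_2n)^{1/(d-1)}},\ \ \text{ where }\ \gamma_d=\lambda_d^{1/(d-1)}=\Bigl(2+O\Bigl(\frac{\log d}d\Bigr)\Bigr)\Delta_{d-1}^{1/(d-1)}.$$
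\end{cor}

Thus, finding the asymptotics of $\gamma_d$ is the same problem as finding the exponential rate of the sphere packing density. The bounds $2^{-m}\le\Delta_m\le2^{-(0.599+o(1))m}$ (see \cite{KL}) give $1-o(1)\le\gamma_d<1.33$ for large $d$, whereas coverings give only $2+o(1)$. Any exponential improvement of either bound for $\gamma_d^{\,d}$ is an exponential improvement for $\Delta_{d-1}$, and conversely.

We do not evaluate the packing numbers themselves, and we do not find the exact value of $\lambda_d$ for any $d\ge3$. The following questions remain.

\begin{prob} Is $\lambda_d=\mu_d$ for all $d$? In particular, is $\lambda_3=4\pi/\sqrt3$?
\end{prob}
\begin{prob} Does a dimension-free bound like (\ref{e2}) hold for $\pi/3\le\theta<\pi/2$?
\end{prob}

The starting point of the proofs is an idea from the paper of A. Kupavskii \cite{K} on double-normal pairs. If a set has no angle much larger than $\pi/2$, then the directions inside a small cluster are almost orthogonal to the directions that lead to distant points. Different scales therefore use up different dimensions, and one concludes by counting dimensions. In a $\theta$-bent set the directions at different scales are almost $\theta$-separated, and the packing number plays the role of the dimension.

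Section 2 contains the proof of Theorem \ref{thmain}. The upper estimates needed for Theorem \ref{thlim} are in Section 3. In Section 4 we give the lower estimates and finish the proof.\\

We write $\langle u,v\rangle$ for the scalar product, $\|u\|$ for the Euclidean norm and $\angle xyz$ for the angle with vertex $y$. The angle between two lines belongs to $[0,\pi/2]$. All balls are closed. We denote by $P(L)$ the largest number of points in the cube $[0,L]^m$ with pairwise distances greater than $1$, so that
\begin{equation}\label{e5}\lim_{L\to\infty}P(L)/L^m=2^m\Delta_m/\omega_m=\mu_d/V.\end{equation}

\section{Upper bound on $\mathbf{N_d(\theta)}$}

Let $X\subset\R^d$ be a finite $\theta$-bent set with at least two points. The plan of the proof of Theorem \ref{thmain} is as follows.

\textbf{Step 1. } We show that a short and a long segment with a common endpoint make an angle of almost $\theta$ or more.

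\textbf{Step 2. } We find a sequence of nested clusters in $X$ that shrinks to a single point $x$.

\textbf{Step 3. } We take one line through $x$ from each cluster. This gives (\ref{e1}).

\textbf{Step 4. } For $\theta<\pi/3$ we take many lines from every cluster that is much larger than the next one. This gives (\ref{e2}).\\

\textbf{Step 1. }
\begin{lem}\label{lem1} If $x,y,z\in X$ and $0<\|y-x\|\le\eta\|z-x\|$, where $\eta<1$, then the angle between the lines $xy$ and $xz$ is greater than $(1-\eta)\theta$.
\end{lem}
\begin{proof} Put $a=\angle yxz$ and $b=\angle xzy$. Since $X$ is $\theta$-bent, the triangle $xyz$ is non-degenerate, $a<\pi-\theta$ and $a+b=\pi-\angle xyz>\theta$. The law of sines and the concavity of the sine on $[0,\pi]$ give
$$\sin b\le\eta\sin(a+b)\le\sin\bigl(\eta(a+b)\bigr).$$
The angle $b$ is acute, because $\|y-x\|<\|z-x\|$. Hence $b\le\eta(a+b)$, and so $a\ge(1-\eta)(a+b)>(1-\eta)\theta$.
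\end{proof}

\textbf{Step 2. } Fix $0<c<1$ and put $X_0=X$. Suppose that $X_i$ is defined and has at least two points, and let $R_i$ be the radius of the smallest ball that contains it. As $X_{i+1}$ we take a largest subset of $X_i$ that is contained in a ball of radius $cR_i$. This is a proper subset, so the process ends with some $X_\ell=\{x\}$. Put $K_i=|X_i|/|X_{i+1}|$. Then
\begin{equation}\label{e6}|X|=K_0K_1\cdots K_{\ell-1},\qquad R_{i+1}\le cR_i.\end{equation}
Every $X_i$ contains $x$, so its points are within $2R_i$ from $x$. By the minimality of $R_i$, for $i<\ell$ there is a point $y_i\in X_i$ with $\|y_i-x\|\ge R_i$.\\

\textbf{Step 3. } Take $c=1/2$ and $q=\lceil\log_2(2/\eta)\rceil$. A ball of radius $R_i$ can be covered by $5^d$ balls of radius $R_i/2$, so $K_i\le5^d$. For $j\ge i+q$ we have
$$\|y_j-x\|\le2^{1-q}R_i\le\eta\|y_i-x\|.$$
By Lemma \ref{lem1}, the lines $xy_i$ with $i$ in a fixed residue class modulo $q$ have pairwise angles greater than $(1-\eta)\theta$. Therefore $\ell\le qM_d((1-\eta)\theta)$. By (\ref{e6}), $\log_2|X|\le3d\ell$, which proves (\ref{e1}).\\

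\textbf{Step 4. } Let $\theta<\pi/3$. This time we take
$$\tau=\frac{2\cos\theta-1}{3(1+\cos\theta)},\qquad c=\sqrt{1-\tau^2}.$$
Note that $0<\tau<1/6$ and $(1+3\tau)/(2-3\tau)=\cos\theta$.

\begin{lem}\label{lem2} For every $i<\ell$ there is a non-empty set $Z_i\subset X_i$ such that $|Z_i|\ge K_i-3$, the points of $Z_i$ are at distance at least $R_i/2$ from $x$, and the lines $xz$, $z\in Z_i$, have pairwise angles greater than $\theta$.
\end{lem}
\begin{proof} If $K_i\le4$, put $Z_i=\{y_i\}$. Otherwise, translate and scale so that $X_i$ lies in the unit ball centered at the origin. Any ball of radius $c$ then contains at most $|X_i|/K_i$ points of $X_i$. If $\|z\|\le 1$, $\|v\|\le1$ and $\langle z,v\rangle\ge\tau$, then $\|z-\tau v\|^2\le1-\tau^2$. Thus, for any $v$ with $\|v\|\le1$, at most $|X_i|/K_i$ points $z\in X_i$ satisfy $\langle z,v\rangle\ge\tau$.

We choose the points $z\in Z_i$ one by one, subject to
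$$\|z\|>c,\qquad|\langle z,x\rangle|<\tau,\qquad\langle z,z'\rangle<\tau\ \text{ for all }z'\text{ chosen earlier.}$$
These conditions force $z$ to be a new point. When $k$ points have been chosen, they exclude at most $(k+3)|X_i|/K_i$ points of $X_i$. So we get at least $K_i-3$ points.

Put $s=\|x\|^2\le1$. For distinct $z,z'\in Z_i$ we have
$$\|z-x\|^2>1+s-3\tau>1/2,\qquad\langle z-x,z'-x\rangle<s+3\tau.$$
Since $\tau<1/6$, it follows that
$$\cos\angle zxz'<\frac{s+3\tau}{1+s-3\tau}\le\frac{1+3\tau}{2-3\tau}=\cos\theta.$$
We also have $\angle zxz'<\pi-\theta$, because $X$ is $\theta$-bent.
\end{proof}

Put $q=\lceil2\tau^{-2}\ln(4/\eta)\rceil$, so that $c^q\le\eta/4$. If $z\in Z_i$, $y\in Z_j$ and $j\ge i+q$, then $\|y-x\|\le2c^qR_i\le\eta\|z-x\|$. By Lemmas \ref{lem1} and \ref{lem2}, the sum of $|Z_i|$ over a residue class modulo $q$ is at most $M_d((1-\eta)\theta)$. On the other hand, $K_i\le|Z_i|+3\le4^{|Z_i|}$. Hence
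$$\log_2|X|\le2\sum_{i<\ell}|Z_i|\le2qM_d\bigl((1-\eta)\theta\bigr).$$
The concavity of the cosine gives $2\cos\theta-1\ge1-3\theta/\pi$, so $\tau\ge(\pi/3-\theta)/(2\pi)$ and $2q\le160(\pi/3-\theta)^{-2}\ln(4/\eta)$. This proves (\ref{e2}).\\

\textbf{Remark. } Lemma \ref{lem1} is a quantitative version, for an arbitrary angle, of the orthogonality between scales used in \cite{K}. The upper bound in \cite{EF} colors the pairs of points according to a partition of the directions fixed in advance, and this is why a covering appears there. Here the lines are taken from the set $X$ itself.

\section{Upper bound on $\boldsymbol{\lambda_d}$}

For small $\theta$ the problem becomes local in the space of directions. Write the points of $\R^d$ as $p=(t,y)\in\R\times\R^m$. For $p=(t,y)$ and $p'=(t',y')$ with $t\ne t'$, the \textit{slope} of the line $pp'$ is $\sigma(p,p')=(y'-y)/(t'-t)$. We call a sequence $p_1,\ldots,p_n$ with strictly increasing first coordinates an \textit{$L$-chain} if all its slopes lie in $[0,L]^m$ and
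\begin{equation}\label{e7}\|\sigma(p_i,p_j)-\sigma(p_j,p_k)\|>1\ \ \text{ for all }i<j<k.\end{equation}
Let $h(L)$ be the largest length of an $L$-chain.

\begin{thm}\label{thup} For any $d\ge2$ and $L>0$ we have
\begin{align}
&\label{e8}\log_2h(L)\le(1+\ln d)\,P\bigl(dL/(d-1)\bigr),\\
&\label{e9}\log_2h(L)\le3.5\,(L+1)^m/\hat f(0)\ \text{ if }m\ge8\text{ and }f\text{ is admissible},\\
&\label{e10}\limsup_{\theta\to0}\theta^m\log_2N_d(\theta)\le VL^{-m}\log_2h(L).
\end{align}
\end{thm}

We first outline the proof.

\textbf{Step 1. } Given an $L$-chain of length $n$, we find a point $x$ in it and put weights of total at least $\log_2n$ on the slopes of the lines from $x$ to the other points.

\textbf{Step 2. } We extract a packing from these slopes and obtain (\ref{e8}).

\textbf{Step 3. } We apply the Cohn--Elkies argument to the weighted slopes and obtain (\ref{e9}).

\textbf{Step 4. } We pass from chains to $\theta$-bent sets and obtain (\ref{e10}).\\

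\textbf{Step 1. } Take an $L$-chain of length $n\ge2$ and a point $x$ of it. Let $z_1,\ldots,z_k$ be the points of the chain on one side of $x$, and let $r_1>\ldots>r_k>0$ be the distances between their first coordinates and that of $x$. Put $r_{k+1}=0$ and
$$u_j=\sigma(x,z_j),\qquad w_j=1-r_{j+1}/r_j.$$
We do the same on the other side of $x$ and denote by $W(x)$ the sum of all the weights $w_j$ on both sides.

By (\ref{e7}), two slopes from different sides are more than $1$ apart. For $i<j$ on the same side we have $r_iu_i=r_ju_j+(r_i-r_j)\sigma(z_j,z_i)$. So, again by (\ref{e7}),
\begin{equation}\label{e11}\|u_i-u_j\|=(1-r_j/r_i)\,\|\sigma(z_j,z_i)-u_j\|>1-r_j/r_i.\end{equation}

\begin{lem}\label{lem3} There is a point $x$ of the chain with $W(x)\ge\log_2n$.
\end{lem}
\begin{proof} The first coordinates of the points leave $n-1$ gaps on the line. Give each gap an independent exponential clock whose rate is the length of the gap, and cut the chain at a gap when its clock rings. The successive cuts form a binary tree with the points of the chain as leaves. The depth of $x$ is the number of gaps that ring earlier than all the gaps lying between them and $x$. For the gap between $z_{j+1}$ and $z_j$, where $z_{k+1}=x$, this happens with probability $(r_j-r_{j+1})/r_j=w_j$. Therefore the expected depth of $x$ is $W(x)$. In any binary tree with $n$ leaves the average depth of a leaf is at least $\log_2n$, so the average of $W(x)$ is at least $\log_2n$.
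\end{proof}
We fix such a point $x$ and put $W=W(x)$.\\

\textbf{Step 2. } On each side of $x$ mark the index $1$. After an index $i$ is marked, mark the smallest $j\le k$ with $r_j\le r_i/d$, if there is one. The marked indices split $1,\ldots,k$ into blocks, each of which starts with a marked index. The last index of a block has weight at most $1$. Since $w_j\le\ln(r_j/r_{j+1})$, the other indices of the block have total weight at most $\ln d$.

By (\ref{e11}), the marked slopes from both sides are pairwise more than $1-1/d$ apart, and they lie in $[0,L]^m$. So there are at most $P(dL/(d-1))$ blocks. This proves (\ref{e8}) and shows that $h(L)$ is finite.\\

\textbf{Step 3. } We need to know that an admissible function is small just inside the unit sphere.

\begin{lem}\label{lem4} Let $m\ge8$, let $f$ be admissible and let $0<\rho\le1$. If $\|u\|\ge1-\rho$, then $f(u)\le1.75\rho$.
\end{lem}
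\begin{proof} The first coordinate of a uniformly random unit vector in $\R^m$ has density $g(\xi)=c_m(1-\xi^2)^{(m-3)/2}$ on $[-1,1]$, where
$$c_m=\frac{\Gamma(m/2)}{\sqrt\pi\,\Gamma((m-1)/2)}\le\sqrt{\frac{m-1}{2\pi}}.$$
Put $\Omega(t)=\int_{-1}^1g(\xi)\cos(t\xi)\,d\xi$. Integration by parts gives
$$t\Omega'(t)=-\int_{-1}^1(\xi g(\xi))'\cos(t\xi)\,d\xi.$$
The function $\xi g(\xi)$ is odd, is unimodal on $[0,1]$ and vanishes at $0$ and $1$. Thus its total variation is four times its maximum. Using $1-\xi^2\le e^{-\xi^2}$, we get
$$|t\Omega'(t)|\le\frac{4c_m}{\sqrt{e(m-3)}}\le4\sqrt{\frac7{10\pi e}}<1.15.$$
By Fourier inversion, $f(u)=\int\hat f(v)\,\Omega(2\pi\|v\|\|u\|)\,dv$, where $\hat f$ is a probability density. Hence $f\le1$ everywhere, and for $0<\|u\|<1$ we have
$$f(u)\le f(u)-f(u/\|u\|)\le1.15\ln(1/\|u\|).$$
For $\rho\ge4/7$ the lemma follows from $f\le1$. For $\rho<4/7$, convexity gives $-\ln(1-\rho)\le1.75\rho\ln(7/3)$, and $1.15\ln(7/3)<1$.
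\end{proof}

Let $i,j$ range over the points on both sides of $x$. Since $\hat f\ge0$, the Poisson summation formula gives
$$\frac{\hat f(0)W^2}{(L+1)^m}\le\sum_{i,j}\ \sum_{v\in(L+1)\Z^m}w_iw_jf(u_i-u_j+v).$$
If $v\ne0$, or if $i$ and $j$ are on different sides, then the argument of $f$ has norm at least $1$ and the term is non-positive. By (\ref{e11}) and Lemma \ref{lem4}, the remaining terms from one side sum up to at most
$$2\cdot1.75\sum_iw_i\sum_{j\ge i}w_j\frac{r_j}{r_i}=3.5\sum_i\frac{w_i}{r_i}\sum_{j\ge i}(r_j-r_{j+1})=3.5\sum_iw_i.$$
Therefore $\hat f(0)W^2\le3.5(L+1)^mW$, which proves (\ref{e9}).\\

\textbf{Step 4. } The angle between the vectors $(1,u)$ and $(1,u')$ is at most $\|u-u'\|$. For any $\delta>0$ there is $0<\epsilon<1/2$ such that, for slopes of norm at most $\epsilon$, this angle is at least $\|u-u'\|/(1+\delta)$, and passing from lines to slopes multiplies volumes by a factor between $1$ and $1+\delta$.

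Fix $\delta$. Split the space of lines into finitely many Jordan measurable pieces, each so small that in a suitable orthonormal coordinate system its slopes have norm at most $\epsilon$. Let $S_1,S_2,\ldots\subset\R^m$ be the corresponding sets of slopes. Their total volume is between $V$ and $(1+\delta)V$. As $\theta\to0$, we can cover them by $(1+\delta+o(1))V(L\theta)^{-m}$ or fewer axis-parallel cubes of side $L\theta$.

Let $X$ be a finite $\theta$-bent set. For each cube $Q=v+[0,L\theta]^m$ of the covering, use the coordinate system of its piece and write $p\prec_Qp'$ if $t<t'$ and $\sigma(p,p')\in Q$. Since $Q$ is convex, this is a partial order on $X$. If $p\prec_Qp'\prec_Qp''$, then the vectors $p'-p$ and $p''-p'$ make an angle greater than $\theta$, and so their slopes are more than $\theta$ apart. Thus, the map $(t,y)\mapsto(t,(y-tv)/\theta)$ turns every linearly ordered subset into an $L$-chain.

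Assign to a point $p\in X$ the list of its heights in all the orders $\prec_Q$, where the height is the size of the largest linearly ordered subset that ends at $p$. Each height is between $1$ and $h(L)$. Any two points are comparable in one of the orders, so they get different lists. Hence
$$\log_2|X|\le(1+\delta+o(1))V(L\theta)^{-m}\log_2h(L).$$
Letting $\delta\to0$, we obtain (\ref{e10}). Theorem \ref{thup} is proved.\\

\textbf{Remark. } The computation of the expected depth in Lemma \ref{lem3} is the usual one for weighted random search trees \cite{SA}. The Poisson summation in Step 3 is that of \cite{CE}, and Lemma \ref{lem4} allows us to apply it to points that do not form a packing. Step 4 is the standard argument with heights in partial orders. For cubes so small that $h(L)=2$ it reduces to the argument of \cite{Sz,EF}.

\section{Lower bound on $\boldsymbol{\lambda_d}$}

\begin{thm}\label{thlow} For any $d\ge2$ and $L>0$ we have
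$$\liminf_{\theta\to0}\theta^m\log_2N_d(\theta)\ge V(L+1)^{-m}\max\{\log_2h(L),\,P(L)\}.$$
\end{thm}

\subsection{Proof of Theorem \ref{thlow}}

\textbf{Step 1. } We use Szekeres' construction \cite{Sz,EF}, with arbitrary sets in place of pairs of points.

\begin{lem}\label{lem5} Let $Y_1,\ldots,Y_k$ be finite $\theta$-bent sets. Suppose that for $i\ne j$ any line through two points of $Y_i$ and any line through two points of $Y_j$ make an angle greater than $\theta$. Then $N_d(\theta)\ge|Y_1|\cdots|Y_k|$.
\end{lem}
\begin{proof} Consider the sums $\sum_is^iy_i$, where $y_i\in Y_i$. For small $s>0$ they are all distinct. Take three of them, $x,y,z$, with summands given by $x_i,y_i,z_i$. Let $i$ be the first index with $x_i\ne y_i$, and let $j$ be the first index with $z_j\ne y_j$. As $s\to0$, the angle $\angle xyz$ tends to the angle between the vectors $x_i-y_i$ and $z_j-y_j$. If $i\ne j$, this is smaller than $\pi-\theta$ by the assumption on the lines. If $i=j$, it is either $0$ or an angle in $Y_i$. Thus, the set of sums is $\theta$-bent for small $s$.
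\end{proof}

\textbf{Step 2. } Fix $0<\delta<1$ and the sets $S_1,S_2,\ldots$ from Step 4 of Section 3. In their interiors choose compact Jordan measurable subsets of total volume at least $(1-\delta)V$. Put $\theta'=(1+2\delta)\theta$. Inside these subsets place axis-parallel cubes of side $L\theta'$ along a grid with period $(L+1)\theta'$. We get at least
$$(1-\delta-o(1))V\bigl((L+1)\theta'\bigr)^{-m}$$
cubes. Two lines with slopes in different cubes of the same piece make an angle at least $\theta'/(1+\delta)>\theta$. For cubes from different pieces the angle is bounded away from $0$, so it is also greater than $\theta$ when $\theta$ is small.\\

\textbf{Step 3. } For each cube $v+[0,L\theta']^m$ take the image of a longest $L$-chain under the map $(t,y)\mapsto(t,tv+\theta'y)$. The slopes of the image lie in the cube. In any triple of its points the angle at the middle point is smaller than $\pi-\theta$ by (\ref{e7}), and the other two angles are acute, since all slopes have norm less than $1/2$. So the image is $\theta$-bent. By Lemma \ref{lem5}, each cube contributes $\log_2h(L)$ to $\log_2N_d(\theta)$.

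Alternatively, choose in each cube $P(L)$ slopes that are pairwise more than $\theta'$ apart, and take a two-point set with each of these slopes. Then each cube contributes $P(L)$. Letting $\theta\to0$ and then $\delta\to0$ completes the proof.

\subsection{Proof of Theorem \ref{thlim}}

Let $L\to\infty$ in (\ref{e10}) and in Theorem \ref{thlow}. We get
\begin{align*}
V\limsup_{L\to\infty}\frac{\log_2h(L)}{L^m}&\le\liminf_{\theta\to0}\theta^m\log_2N_d(\theta)\\
&\le\limsup_{\theta\to0}\theta^m\log_2N_d(\theta)\le V\liminf_{L\to\infty}\frac{\log_2h(L)}{L^m}.
\end{align*}
Hence all four quantities are equal, and $\lambda_d$ exists. Theorem \ref{thlow} and (\ref{e5}) give $\lambda_d\ge\mu_d$. The upper bound in (\ref{e3}) follows from (\ref{e8}), (\ref{e5}) and the inequality $(d/(d-1))^{d-1}<e$. Finally, for $d\ge 9$ the bound (\ref{e9}) gives $\lambda_d\le3.5V/\hat f(0)$ for every admissible $f$. Taking the infimum over $f$, we obtain $\lambda_d\le3.5\cdot2^m\Delta_m^*V/\omega_m$, which is (\ref{e4}).

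\end{document}
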